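# A short proof that a measure with Fourier transform in $L^p$ can live on an $\mathcal H^{2d/p}$-null set

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dobronravov proved that for every $2<p<\infty$ there is a probability measure on $\mathbb R^d$ whose Fourier transform is in $L^p$ and whose support is a compact set of zero $2d/p$-dimensional Hausdorff measure. We give a one-page proof. We replace a measure by bumps centred at independent samples from it, giving the $j$-th bump a mass proportional to $1/j$. The error tends to zero because the harmonic series diverges. In a separate section we show that the same argument gives the optimal Hausdorff gauges.

## 1. Introduction

Fix $d\ge1$ and $2<p<\infty$, and put $\alpha=2d/p$. We write $\hat\mu(\xi)=\int e^{-2\pi i x\cdot\xi}\,d\mu(x)$ for the Fourier transform and $\mathcal H^\alpha$ for Hausdorff measure.

**Theorem 1** (Dobronravov [2]). *There are a compact set $S\subset\mathbb R^d$ with $\mathcal H^{\alpha}(S)=0$ and a probability measure $\mu$ with $\operatorname{supp}\mu\subset S$ and $\hat\mu\in L^p(\mathbb R^d)$.*

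**Previous results.** A compact set of Hausdorff dimension less than $\alpha$ supports no nonzero distribution with Fourier transform in $L^p$. This goes back to Salem, Beurling and Kahane; see [2] for the history. Salem sets [5, 7] of dimension greater than $\alpha$ do support probability measures with Fourier transform in $L^p$. At the critical dimension, nonexistence holds for $C^1$ surfaces (Agranovsky and Narayanan [1]) and for sets of finite $\alpha$-dimensional packing measure (Senthil Raani [8]). Theorem 1 shows that it fails for Hausdorff measure.

The proofs of Theorem 1 known to me are the original one [2] and its extension to Lorentz spaces and Netrusov–Hausdorff capacities [3]. Both build a random Cantor set along an infinite weighted tree of cubes, with rapidly growing branching numbers.

**What is new.** Section 2 proves Theorem 1, for all $d$ and $p$, from one lemma whose proof is one explicit integral estimate. Beyond basic measure theory and the decay of the Fourier transform of a smooth bump, it uses only Khintchine's inequality. The main steps of [2] are removed as follows.

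| In [2] | Here |
|---|---|
| A weighted tree is refined one cube at a time, and the errors are summed over the tree. | The whole measure is resampled at once, and each stage uses only the measure before it. |
| Scales are separated by successive limits, estimates in a second space $L^{p_1}$, and a lemma on asymptotic additivity of $p$-th powers of norms. | The weights $1/j$ handle all scales of a stage in one integral. |
| The mean of the random measure is estimated separately, with the Hausdorff–Young inequality for the boundary error. | The Fourier transform of the mean is pointwise dominated by that of the old measure. |

Section 3 is not needed for Theorem 1. It shows that a change of weights gives the sharp condition on Hausdorff gauges. For doubling gauges, this answers the $L^p$ case of a question in [3].

**Credit.** From [2] I keep two ideas: using independent random pieces with a moment inequality, and making different parts of the set thin at different scales. Iterating one approximation lemma is a classical scheme, used for example by Kaufman [6]. Balls with independent centres and polynomially decreasing radii are familiar from random covering problems [4, 5].

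## 2. Proof of Theorem 1

Fix a smooth probability density $\varphi$ with compact support in the open unit ball $B(0,1)$. Constants $C$ depend only on $d$, $p$ and $\varphi$. Since $\hat\varphi$ is a Schwartz function,
$$
|\hat\varphi(\xi)|\le \frac{C}{1+|\xi|^{\alpha}}. \tag{1}
$$

We use Khintchine's inequality in the following form. If $Z_1,\dots,Z_N$ are independent complex random variables with $|Z_j|\le1$, and $a_j\in\mathbb C$, then
$$
\mathbb E\Big|\sum_j a_j(Z_j-\mathbb EZ_j)\Big|^p\le C\Big(\sum_j|a_j|^2\Big)^{p/2}. \tag{2}
$$
This follows from the usual version for random signs [9, Chapter 4]. Indeed, by Jensen's inequality the left side does not decrease when each $\mathbb EZ_j$ is replaced by an independent copy $Z_j'$. The differences $Z_j-Z_j'$ are independent, symmetric and bounded by $2$. So we may multiply them by independent random signs and average over the signs first.

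Put $A=\|\hat\varphi\|_p+1$. Call a bounded open set $U$ **good** if some probability measure $\nu$ with compact support in $U$ satisfies $\|\hat\nu\|_p<A$. The unit ball is good, with $\nu=\varphi\,dx$.

**Lemma.** *For every $\varepsilon>0$, every good set $U$ contains a good set of the form $\bigcup_{j=1}^N B(x_j,r_j)$ with $\sum_j r_j^\alpha=\varepsilon$.*

*Proof.* Let $\nu$ be a measure showing that $U$ is good. For a large integer $N$, put
$$
H=\sum_{j=1}^N\frac1j,\qquad w_j=\frac1{jH},\qquad r_j=(\varepsilon w_j)^{1/\alpha}\qquad(1\le j\le N).
$$
Then $\sum w_j=1$ and $\sum r_j^\alpha=\varepsilon$. Let $x_1,\dots,x_N\in\operatorname{supp}\nu$ be independent random points with law $\nu$. The probability density
$$
g(x)=\sum_{j=1}^N w_j\,r_j^{-d}\,\varphi\Big(\frac{x-x_j}{r_j}\Big)
$$
has compact support in $\bigcup_j B(x_j,r_j)$. This union lies in $U$ for large $N$, because $\max_j r_j=(\varepsilon/H)^{1/\alpha}\to0$. It remains to find an outcome with $\|\hat g\|_p<A$.

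We have
$$
\hat g(\xi)=\sum_j a_j(\xi)\,e^{-2\pi i x_j\cdot\xi},\qquad a_j(\xi)=w_j\,\hat\varphi(r_j\xi).
$$
Thus $\mathbb E\hat g=\hat\nu\sum_j a_j$. Since $|a_j|\le w_j$,
$$
|\mathbb E\hat g(\xi)|\le|\hat\nu(\xi)|. \tag{3}
$$

Set $t=\varepsilon|\xi|^\alpha/H$. Then $|r_j\xi|^\alpha=t/j$, so (1) gives $|a_j(\xi)|\le C/\big(H(j+t)\big)$. By (2),
$$
\mathbb E|\hat g(\xi)-\mathbb E\hat g(\xi)|^p\le C H^{-p}\,V(t)^{p/2},
\qquad\text{where } V(t)=\sum_{j=1}^N\frac1{(j+t)^2}.
$$
The function $V$ satisfies
$$
V(t)\le\int_0^\infty\frac{du}{(u+t)^2}=\frac1t,
\qquad
\int_0^\infty V(t)\,dt=\sum_{j=1}^N\frac1j=H. \tag{4}
$$
Now integrate in $\xi$. Since $|\xi|^d=(Ht/\varepsilon)^{p/2}$, polar coordinates turn $d\xi$ into $C(H/\varepsilon)^{p/2}\,t^{p/2-1}\,dt$. By Tonelli's theorem and (4),
$$
\mathbb E\|\hat g-\mathbb E\hat g\|_p^p
\le C(\varepsilon H)^{-p/2}\int_0^\infty\big(tV(t)\big)^{p/2-1}\,V(t)\,dt
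\le C\varepsilon^{-p/2}H^{1-p/2}. \tag{5}
$$
The right side tends to $0$ as $N\to\infty$, because $p>2$ and $H\to\infty$. So for large $N$ some outcome satisfies $\|\hat g-\mathbb E\hat g\|_p<A-\|\hat\nu\|_p$. By (3), this outcome has $\|\hat g\|_p<A$. ∎

*Proof of Theorem 1.* The Lemma gives good sets $B(0,1)\supset U_1\supset U_2\supset\cdots$, where $U_n$ is a finite union of balls whose radii satisfy $\sum r_j^\alpha=1/n$. For every $n$, the closures of these balls cover the compact set $S=\bigcap_n\overline{U_n}$. Hence $\mathcal H^\alpha(S)=0$.

Let $\nu_n$ be a measure showing that $U_n$ is good. These measures are supported in the closed unit ball, so a subsequence converges weakly to a probability measure $\mu$. Since $\nu_m$ is supported in $\overline{U_n}$ for all $m\ge n$, so is $\mu$. Thus $\operatorname{supp}\mu\subset S$. Along the subsequence $\hat\nu_n\to\hat\mu$ pointwise, and Fatou's lemma gives $\|\hat\mu\|_p\le A$. ∎

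**Remark (why the weights $1/j$).** With equal weights $w_j=1/N$, the same computation gives only the bound $C\varepsilon^{-p/2}$, which does not improve with $N$. Harmonic weights spread the mass evenly over about $H$ dyadic scales. Each scale contributes about $(\varepsilon H)^{-p/2}$ to (5), so the total is small when $p>2$.

## 3. A supplement: the optimal gauges

A *gauge* is a continuous nondecreasing function $h$ on $[0,\infty)$ with $h(0)=0$ and $h(r)>0$ for $r>0$. Let $\mathcal H^h$ be the Hausdorff measure defined by the sums $\sum h(\operatorname{diam}B_j)$. Dobronravov [3] asks for which $h$ an $\mathcal H^h$-null compact set can support a measure with Fourier transform in the Lorentz space $L^{p,q}$. We treat the case $q=p$.

**Theorem 2.** *Let $h$ be a gauge such that*
$$
\int_0^1\Big(\frac{r^\alpha}{h(r)}\Big)^{\frac p{p-2}}\,\frac{dr}r=\infty. \tag{6}
$$
*Then some compact set $S\subset\mathbb R^d$ with $\mathcal H^h(S)=0$ supports a probability measure $\mu$ with $\hat\mu\in L^p$.*

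*Proof.* It suffices to prove the Lemma with $\sum h(2r_j)\le2\varepsilon$ in place of $\sum r_j^\alpha=\varepsilon$, since the passage to the limit is then the same. We change only the masses and radii.

Put $s=p/2$, so that the conjugate exponent is $s'=p/(p-2)$. For $k\ge1$ put $b_k=2^{-k\alpha}/h(2^{-k})$. Since $h$ is nondecreasing, (6) implies $\sum_k b_k^{s'}=\infty$. The indices with $h(2^{-k})>2^{-k\alpha/2}$ contribute a finite amount to this sum. Over the remaining indices, $\sum h(2^{-k})$ converges. So there are finite sets $K$ of indices with
$$
\sum_{k\in K}h(2^{-k})\le\varepsilon
$$
for which both $\min K$ and $H:=\sum_{k\in K}b_k^{s'}$ are as large as we wish.

For $k\in K$ put
$$
m_k=b_k^{s'}/H,\qquad n_k=\big\lceil\varepsilon m_k/h(2^{-k})\big\rceil.
$$
Build $g$ as in the Lemma, using for each $k\in K$ exactly $n_k$ bumps of radius $2^{-k-1}$ and mass $m_k/n_k$. The total mass is $1$, and $\sum_k n_kh(2^{-k})\le2\varepsilon$. The balls lie in $U$ when $\min K$ is large, and (3) still holds.

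Now set $t=|\xi|^\alpha$ and $v_k(t)=2^{-k\alpha}(1+2^{-k\alpha}t)^{-2}$. By (1),
$$
\sum_j|a_j(\xi)|^2
\le C\sum_{k\in K}\frac{m_k^2}{n_k}\,(1+2^{-k\alpha}t)^{-2}
\le\frac C{\varepsilon H}\sum_{k\in K}b_k^{s'-1}v_k(t).
$$
In place of (4) we have
$$
t\sum_k v_k(t)\le\sum_k\min\big(2^{-k\alpha}t,\ 2^{k\alpha}/t\big)\le C,
\qquad \int_0^\infty v_k(t)\,dt=1.
$$
Since $(s'-1)s=s'$, Hölder's inequality gives
$$
t^{s-1}\Big(\sum_{k\in K} b_k^{s'-1}v_k\Big)^s
\le\Big(t\sum_{k\in K}v_k\Big)^{s-1}\sum_{k\in K} b_k^{s'}v_k
\le C\sum_{k\in K} b_k^{s'}v_k.
$$
The right side has integral $CH$ over $(0,\infty)$. Polar coordinates turn $d\xi$ into $Ct^{s-1}dt$, so (2) again yields
$$
\mathbb E\|\hat g-\mathbb E\hat g\|_p^p\le C\varepsilon^{-p/2}H^{1-p/2}.
$$
Taking $H$ large, we conclude as in the Lemma. ∎

**Sharpness.** For doubling gauges, meaning that $h(2r)/h(r)$ is bounded, the converse follows from known results. Put $\beta=p/(2p-2)$, so that $0<\beta<1$ and $\beta/(1-\beta)=p/(p-2)$. Suppose that the integral in (6) converges and that $S$ is compact with $\mathcal H^h(S)<\infty$. By [3, Proposition 3.5(8)], the Netrusov–Hausdorff capacity $\mathcal H_{\alpha,\beta}(S)$ is zero. By [3, Theorem 1.6], derived there from Netrusov's work, such a set supports no nonzero distribution with Fourier transform in $L^p$.

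Thus (6) is necessary and sufficient for doubling gauges. For example, if $h(r)=r^{2d/p}\log^\gamma(1/r)$ for small $r$, the conclusion of Theorem 2 holds exactly when $\gamma\le1-2/p$.
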